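\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amscd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\DeclareMathOperator{\Map}{\mathbf{Map}}
\DeclareMathOperator{\Lift}{\mathbf{Lift}}
\DeclareMathOperator{\Tors}{\mathbf{Tors}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
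\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\sh}{\mathrm{sh}}

\begin{document}

\title[Twisted nonabelian Hodge theory for linear coefficients]{A twisted nonabelian Hodge correspondence for arbitrary linear coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold. We construct a map from the de Rham to the Dolbeault cohomology of $X$ with coefficients in any connected truncated stack whose homotopy groups are linear algebraic groups. It is natural in the coefficients and extends Simpson's correspondence. It is an equivalence onto the semistable objects with vanishing Chern numbers exactly when no higher homotopy group contains a torus.

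We deduce a twisted nonabelian Hodge correspondence, with an explicit stability condition, for every linear algebraic structure group and for noncentral and higher twistings. This removes the hypotheses of connectedness, reductivity, centrality and projectivity from a theorem of Garc\'ia-Raboso. For nonabelian gerbes one finiteness condition on the band remains, and an example shows that it cannot be dropped.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

Gerbes appear in nonabelian Hodge theory as soon as one leaves degree zero: a stable Higgs bundle of nonzero degree on a curve corresponds to a local system only up to a central twist. The theorem of Corlette and Simpson \cite{Co,S1} has been extended in several directions that bear on such twists.
\begin{itemize}
\item Nie and Zhang \cite{NZ} proved the structure theorem for semistable Higgs bundles that is needed on compact K\"ahler manifolds. Pan, Zhang and Zhang \cite{PZZ} treated projectively flat bundles.
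\item Biswas, G\'omez, Hoffmann and Hogadi \cite{BGHH} constructed Hermitian--Einstein connections on Higgs bundles over $\mu_n$-gerbes, and Simpson \cite{S3} proved the correspondence for smooth proper Deligne--Mumford stacks. See \cite{Pe} for twisted holomorphic bundles and \cite{BBG} for twisted equivariant Higgs bundles on curves.
\item Simpson \cite{S2} introduced de Rham and Dolbeault cohomology with coefficients in higher stacks whose higher homotopy groups are vector spaces. Katzarkov, Pantev and To\"en \cite{KPT} compared the de Rham and Dolbeault models of the homotopy type that governs these coefficients; see also \cite{Pr1}.
\end{itemize}

The closest work is that of Garc\'ia-Raboso \cite{GR}. He considers a smooth projective variety, a connected linear algebraic group $H$ and a closed central subgroup $A$, with $H/A$ reductive if the \'etale topology is used. His main theorem \cite[Theorem 4.6]{GR} states that each flat $A$-gerbe has a Higgs $A$-gerbe as a partner, and conversely, in such a way that twisted $H$-torsors on the first are equivalent to semistable twisted $H$-torsors on the second. Semistability is defined there by splitting up the torsor with the help of an auxiliary homomorphism from $H$ to a torus. Whether $H$ has to be connected is left open \cite[Remark 4.5]{GR}.

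Here we allow every $H$, in both topologies, and in the analytic topology every compact K\"ahler manifold. The twisting may be a nonabelian gerbe, or a map to a higher stack with linear algebraic homotopy groups. Its Higgs partner is produced by a functor, and we determine which flat gerbes share the same partner. The parabolic case proposed in \cite{GR} is not treated. The main results are Theorems \ref{thm:Phi} and \ref{thm:main}. They are phrased in terms of $\infty$-stacks, so we begin with their consequences for cocycles.

\section{Introduction}\label{sec:intro}

\subsection{Twisted vector bundles}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $d\geq1$. A Higgs bundle is \emph{semiharmonic} if it is semistable and $\mathrm{ch}_1\cdot\omega^{d-1}=\mathrm{ch}_2\cdot\omega^{d-2}=0$. A Higgs torsor under a linear algebraic group is semiharmonic if all its associated Higgs bundles are. Lemma \ref{lem:criterion} reduces this to a condition on the adjoint bundle and on line bundles.

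In the analytic topology, a flat $\GG_m$-gerbe is represented by a locally constant $2$-cocycle $\alpha_{ijk}\in\CC^\times$. An $\alpha$-twisted bundle $E$ consists of bundles $E_i$ on the members of a cover, glued by isomorphisms with $g_{ij}g_{jk}g_{ki}=\alpha_{ijk}$. It is a twisted flat bundle, or a twisted Higgs bundle, if the $E_i$ carry flat connections, or Higgs fields, preserved by the $g_{ij}$. Since $\alpha$ is locally constant, smooth connections preserved by the $g_{ij}$ always exist. Their curvature defines classes $\mathrm{ch}^\alpha_k(E)\in H^{2k}(X,\CC)$.

\begin{theorem}\label{thm:GLn}
The groupoid of $\alpha$-twisted flat bundles of rank $n$ is equivalent to the groupoid of $\alpha$-twisted Higgs bundles $E$ of rank $n$ such that $\End E$ is semistable, $\mathrm{ch}_1^\alpha(E)=0$ and $\mathrm{ch}_2^\alpha(E)\cdot\omega^{d-2}=0$.
\end{theorem}

So the Higgs partner of a flat $\GG_m$-gerbe is its underlying holomorphic gerbe. The flat structure survives in the stability condition, where it plays the part of the $B$-field of \cite{HS}.

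\subsection{Other groups and other gerbes}

\subsubsection{}
Let $A$ be a commutative linear algebraic group, and let $\mathfrak s$ be the Lie algebra of its maximal torus. We use flat and Higgs $A$-gerbes, and twisted (or basic) $H$-torsors on them, in the sense of \cite{GR}; see \S\ref{sec:lifts}. A twisted $H$-torsor $s$ induces an untwisted $H/A$-torsor. On the Higgs side, we call $s$ semiharmonic if that torsor is. Each character $\chi$ of $H$ also gives a twisted line bundle $\chi(s)$.

\begin{theorem}\label{thm:central}
There is a functor $\Phi$ from flat $A$-gerbes to Higgs $A$-gerbes which preserves the underlying smooth gerbes and has the following properties, for every linear algebraic group $H$ containing $A$ as a closed central subgroup.
\begin{enumerate}
\item[(a)] For every flat $A$-gerbe $\theta$, the groupoid of twisted $H$-torsors on $\theta$ is equivalent to that of semiharmonic twisted $H$-torsors $s$ on $\Phi\theta$ such that $\mathrm{ch}_1^{\chi(\theta)}(\chi(s))=0$ for all characters $\chi$ of $H$.
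\item[(b)] For every Higgs $A$-gerbe $\xi$, the classes of pairs $(\theta,\Phi\theta\simeq\xi)$ form a set which is either empty or a torsor under $F^1H^2(X,\CC)\otimes\mathfrak s$. The groupoid of all semiharmonic twisted $H$-torsors on $\xi$ is the disjoint union, over this set, of the groupoids of twisted $H$-torsors on $\theta$.
\end{enumerate}
If $X$ is projective, the same holds in the \'etale topology.
\end{theorem}

\subsubsection{}
The twisting need not be central. A \emph{flat $H$-gerbe} is given by locally constant maps $u_{ij}\colon U_{ij}\to\Aut(H)$ and $h_{ijk}\colon U_{ijk}\to H$ with
\[
u_{ij}u_{jk}=\mathrm{Ad}(h_{ijk})u_{ik},\qquad u_{ij}(h_{jkl})h_{ijl}=h_{ijk}h_{ikl}.
\]
These data glue the stacks of flat $H$-torsors on the $U_i$ \cite{Br}. The global objects of the resulting gerbe are the twisted flat $H$-torsors. The $u_{ij}$ define a monodromy homomorphism $\pi_1(X)\to\mathrm{Out}(H)$. Call the gerbe \emph{admissible} if the preimage in $\Aut(H)$ of the monodromy group acts on the lattice $\Hom(H^0,\GG_m)$ through a finite group. This is automatic if the monodromy is finite, and also if the lattice has rank at most one.

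\begin{theorem}\label{thm:nonabelian}
Let $H$ be any linear algebraic group. For every admissible flat $H$-gerbe there are a Higgs $H$-gerbe with the same underlying smooth gerbe, and a fully faithful functor from twisted $H$-torsors on the former to twisted $H$-torsors on the latter. Its essential image consists of the semiharmonic objects with vanishing twisted first Chern class. Without admissibility, such a functor need not exist.
\end{theorem}

The terms describing the image are defined in \S\ref{sec:lifts} and Definition \ref{def:c1}.

\subsection{Outlook}

\subsubsection{}
Twisted torsors are lifts along a morphism of coefficient stacks. A twisted correspondence will therefore follow from an untwisted one that is natural in the coefficients, provided that we control its fibres. The difficulty is that three kinds of higher homotopy groups occur, and each is compared by a different mechanism.

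We separate them by a cartesian square modelled on Sullivan's arithmetic square \cite{Su}. A flat or Higgs object is determined by three pieces of data. The first is its underlying smooth object, which accounts for all torsion coefficients and is the same on both sides. The second is its vector part, which is compared by formality as in \cite{S1,KPT}. The third is its torus part modulo torsion. This last piece turns out to be just a map of complexes in a semisimple category, and so it can be compared by linear algebra.

\subsubsection{Organization.}
The coefficient stacks are studied in \S\ref{sec:stacks}, and the Hodge theory that we need is collected in \S\ref{sec:hodge}. The main theorems are stated in \S\ref{sec:twisted}, after two examples that limit what can be true. They are proved in \S\ref{sec:proof}.

\subsubsection{Topologies.}
We write $X_1=X_\dR$ and $X_0=X_\Dol$ for the de Rham and Dolbeault stacks \cite[\S9]{S2}. In the \emph{analytic setting} they are analytic stacks, and coefficients are tacitly analytified. In the \emph{algebraic setting} $X$ is projective and they are stacks for the \'etale topology. Theorems \ref{thm:Phi} and \ref{thm:main} hold in both settings.

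\section{Geometrizing the twistings}\label{sec:stacks}

\subsection{Linear stacks}

By a stack we mean an \'etale sheaf of spaces on affine $\CC$-schemes, with a large fixed bound on the cardinality of the rings.

\begin{definition}
A \emph{linear stack} is a connected truncated stack $T$ whose homotopy sheaves at a $\CC$-point are linear algebraic groups. It is \emph{torusless} if $\pi_nT$ contains no nontrivial torus for $n\geq2$. It is \emph{very presentable} if $\pi_nT$ is a vector group for $n\ge2$.
\end{definition}

Neither condition restricts $L=\pi_1T$. For $n\geq2$, the group $N=\pi_nT$ splits canonically as $V\times M$, with $V$ a vector group and $M$ diagonalizable. The group $L$ acts linearly on $V$, and through $\pi_0L$ on $M$. We have $T_{\leq1}=BL$, and there are cartesian squares over $BL$ \cite[\S7.2.2]{Lu}
\begin{equation}\label{eq:postnikov}
\begin{CD}
T_{\leq n}@>>>BL\\
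@VVV@VV0V\\
T_{\leq n-1}@>k>>B^{n+1}N/\!\!/L.
\end{CD}
\end{equation}
Hence a morphism $Z\to Z'$ over $BL$ induces an equivalence on spaces of lifts to $T$ as soon as it induces isomorphisms on cohomology with twisted coefficients in each $\pi_nT$, $n\geq2$. We call this argument \emph{Postnikov induction}. The same induction shows that $T$ commutes with filtered colimits of rings, and that it is a smooth higher Artin stack. In particular it has a hypercover by smooth schemes.

\subsection{Twisted torsors as lifts}\label{sec:lifts}

\begin{definition}
Let $p\colon T'\to T$ be a morphism of linear stacks, and let $\theta\in\Map(X_\lambda,T)$, where $\lambda\in\{0,1\}$. The space $\Tors_p(\theta)$ of \emph{twisted torsors on $\theta$} is the fibre of $\Map(X_\lambda,T')\to\Map(X_\lambda,T)$ over $\theta$.
\end{definition}

A map from $X_\Dol$ to a linear stack is \emph{semiharmonic} if the induced Higgs torsor under the fundamental group of that stack is. In particular this applies to twisted torsors, which are maps to $T'$. The superscript $\sh$ marks the corresponding full subgroupoids.

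For $A$ central in $H$, take $p\colon B(H/A)\to B^2A$, whose fibre is $BH$. Then $\theta$ is a flat or Higgs $A$-gerbe, and $\Tors_p(\theta)$ is the groupoid of basic $H$-torsors of \cite[\S2.3]{GR}.

More generally, a crossed module $H\to G$ of linear algebraic groups defines a group stack $[G/H]$ and a fibre sequence
\begin{equation}\label{eq:crossed}
BH\longrightarrow BG\overset{p}{\longrightarrow}B[G/H].
\end{equation}
The base is a linear stack whose $\pi_1$ and $\pi_2$ are the cokernel and the kernel of $H\to G$. The pullback of $p$ along $\theta$ is an $H$-gerbe on $X_\lambda$, and $\Tors_p(\theta)$ is its groupoid of global objects.

\begin{lemma}\label{lem:admissible}
Every admissible flat $H$-gerbe arises in this way.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\Aut(H)$ be the preimage of the monodromy group. After changing the cocycle by a coboundary, all $u_{ij}$ lie in $\Gamma$. We claim that $\Gamma$ acts locally finitely on $\cO(H)$.

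Write $H=U\rtimes R$ with $U$ unipotent and $R$ reductive. All such $R$ are conjugate \cite{Mo}, so $\Gamma=\mathrm{Inn}(H)\cdot\Gamma_R$, where $\Gamma_R$ is the stabilizer of $R$. Inner automorphisms act locally finitely, so it suffices to treat the action of $\Gamma_R$ on $\cO(U)\otimes\cO(R)$. On $U\cong\operatorname{Lie}U$ it acts linearly. On $\cO(R)$ it permutes the finite-dimensional isotypic components. An automorphism of the based root datum of $R^0$ is determined by its effect on the Dynkin diagram and on $\Hom(R^0,\GG_m)=\Hom(H^0,\GG_m)$. Thus $\Gamma_R$ has finite orbits on the irreducible representations of $R^0$. By Frobenius reciprocity it has finite orbits on those of $R$. This proves the claim.

Choose a finite-dimensional $\Gamma$-stable subspace $W\subset\cO(H)$ that generates the algebra. The automorphisms of $H$ that preserve $W$ form a closed subgroup $G\subset GL(W)$. It acts algebraically on $H$ and contains $\Gamma\supset\mathrm{Inn}(H)$. So $H\to G$ is a crossed module, and the cocycle $(u_{ij},h_{ijk})$ defines the required map $X_\dR\to B[G/H]$.
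\end{proof}

\subsection{Vector groups and tori}

\begin{lemma}\label{lem:u}
The inclusion of very presentable stacks into linear stacks has a left adjoint $T\mapsto T^u$. The unit is an isomorphism on $\pi_1$ and is the projection $V\times M\to V$ on each higher homotopy group. This functor takes \eqref{eq:postnikov} to a cartesian square.
\end{lemma}

\begin{proof}
For $M$ diagonalizable and $U$ affine, $R\Gamma(U\times B^nM,\cO)=\cO(U)$. For $n=1$ this is linear reductivity, and the bar construction gives it for larger $n$. So a map $q\colon T\to T^u$ with the stated effect on homotopy groups satisfies $Rq_*\cO=\cO$. It therefore induces isomorphisms on the cohomology of vector bundles. By Postnikov induction, $\Map(T^u,T')\simeq\Map(T,T')$ for every very presentable $T'$.

It remains to construct $q$. Suppose this is done for $T_{\le n-1}$. By the above, the $V$-component of the class $k$ descends to a map $(T_{\leq n-1})^u\to B^{n+1}V/\!\!/L$. Define $(T_{\le n})^u$ as the pullback of the zero section along it. This gives the next stage of $q$, and it also proves the last assertion.
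\end{proof}

Put $\LL=\GG_m\otimes\QQ$, an \'etale sheaf. For a linear algebraic group $N$, put $N^\vee=\Hom(N,\GG_m)\otimes\QQ$. On commutative groups, $N\mapsto N^\vee$ is exact.

\begin{lemma}\label{lem:L}
\textup{(a)} If $G$ is connected, then $H^i(BG,\LL)$ is $\CC^\times\otimes\QQ$ for $i=0$, is $G^\vee$ for $i=1$, and vanishes for $i\geq2$.

\textup{(b)} Let $q\colon T'\to T$ be a morphism of linear stacks with fibre $B^nN$, $n\geq2$, and let $\pi_1T$ be connected. Restriction to the fibre identifies the cofibre of $R\Gamma(T,\LL)\to R\Gamma(T',\LL)$ with the reduced cohomology of $B^nN$, which is $N^\vee[-n]$.
\end{lemma}

\begin{proof}
Let $U$ be a smooth connected variety. Then $R\Gamma(U,\QQ)=\QQ$, since $U$ is normal, and $H^i(U,\LL)=0$ for $i\geq2$ \cite[Proposition 1.4]{Gr}. If $N$ is a connected linear algebraic group, every unit on $U\times N$ is uniquely the product of a unit on $U$ and a character. Moreover $\mathrm{Pic}(U\times N)=\mathrm{Pic}\,U\times\mathrm{Pic}\,N$, and $\mathrm{Pic}\,N$ is finite \cite[\S6]{Sa}. Thus
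\[
R\Gamma(U\times N,\LL)=R\Gamma(U,\LL)\oplus N^\vee .
\]
Apply this to the standard simplicial scheme presenting $B^nN$, whose terms are powers of $N$. The second summands form the reduced cochain complex of the $n$-sphere with coefficients in $N^\vee$. Hence
\[
R\Gamma(U\times B^nN,\LL)=R\Gamma(U,\LL)\oplus N^\vee[-n],\qquad R\Gamma(U\times B^nN,\QQ)=\QQ .
\]
For $n=1$ this proves (a). The formulas extend to all commutative $N$, because such an $N$ is the product of $N^0$ and a finite group, whose Eilenberg--Mac Lane spaces are rationally acyclic.

For (b), we compute on smooth schemes over $T$, where $q$ is \'etale locally a product. The second formula, applied along the Postnikov tower, gives $R\Gamma(T,\QQ)=\QQ$. By the first, the cofibre of $\LL\to Rq_*\LL$ is a locally constant sheaf with stalk $N^\vee$, placed in degree $n$. It is constant because $\pi_1T$ is connected. Taking cohomology proves (b).
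\end{proof}

\section{Hodge theory}\label{sec:hodge}

\subsection{Smooth models}

We first replace $X_\lambda$ by a stack made from smooth forms. This places all our objects in a single $\infty$-topos.

\subsubsection{}
Let $C$ be a commutative differential graded algebra in nonnegative degrees. Its Dold--Kan denormalization $\sD^\bullet C$ is a cosimplicial commutative ring. Explicitly, $\sD^mC$ is the ring of cocycles of degree zero in $C\otimes\Lambda(e_0,\dots,e_m)$, where $\deg e_i=-1$ and $de_i=1$. Setting $e_0=0$ gives a ring isomorphism
\begin{equation}\label{eq:denorm}
\sD^mC\cong\bigoplus_kC^k\otimes\Lambda^k(e_1,\dots,e_m),
\end{equation}
so $\sD^mC$ is a nilpotent extension of $C^0$. Put $\Sp C=\colim_m\Spec\sD^mC$.

A vector bundle on $\Sp C$ is a finite projective $C^0$-module with a flat $C$-connection; see \cite{Pr2}. Viewing torsors as tensor functors gives the corresponding description of torsors. For a commutative linear algebraic group $N$ with Lie algebra $\mathfrak n$, the exponential of nilpotent elements identifies the normalization of $N(\sD^\bullet C)$ with
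\begin{equation}\label{eq:complex}
N(C^0)\longrightarrow\mathfrak n\otimes C^1\longrightarrow\mathfrak n\otimes C^2\longrightarrow\cdots .
\end{equation}
The same holds when $N$ is twisted by a torsor on $\Sp C$.

Let $\Omega_\lambda$ be the sheaf of holomorphic forms with differential $\lambda\partial$. Let $\cA_\lambda$ be the sheaf of smooth complex forms with differential $\lambda\partial+\bar\partial$, and $\sA_\lambda$ its algebra of global sections. Put
\[
\cX_\lambda=\Sp\sA_\lambda,\qquad X^\sm=\Spec C^\infty(X,\CC).
\]
There are maps $X^\sm\to\cX_\lambda$. Restriction along them is what we mean by the \emph{underlying smooth object}.

\subsubsection{}
For a sheaf of $\CC$-algebras $\cB$ on $X$, let $T(\cB)$ denote the sheafification of $U\mapsto T(\cB(U))$.

\begin{lemma}\label{lem:gelfand}
Let $\cB=\sD^m\cA_\lambda$ and $B=\cB(X)$. If $T$ is a truncated stack that commutes with filtered colimits of rings, then $T(B)\to\Gamma(X,T(\cB))$ is an equivalence.
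\end{lemma}

\begin{proof}
The maximal ideals of $B$ are the ideals $\mathfrak m_x$ of the points of $X$, and $B_{\mathfrak m_x}=\cB_x$. Bump functions show that each prime lies in exactly one of them. This defines a map $r\colon\Spec B\to X$. For a smooth function $f$ we have
\[
r^{-1}\{f\neq0\}\subset\Spec B_f\subset r^{-1}(\operatorname{supp}f).
\]
The second inclusion holds because, for $y\notin\operatorname{supp}f$, there is a $g$ with $g(y)\ne0$ and $fg=0$. So $r$ is continuous, and the preimages of the neighbourhoods of $x$ are cofinal with the sets $\Spec B_f$ with $f(x)\neq0$. The sheaf $U\mapsto T(r^{-1}U)$ therefore has stalk $T(\cB_x)$ at $x$. The morphisms of locally ringed spaces $(U,\cB)\to r^{-1}U$ map this sheaf to $T(\cB)$ by an equivalence on stalks. Both sheaves are truncated, so they are equivalent.
\end{proof}

\begin{proposition}\label{prop:model}
In the analytic setting, $\Map(X_\lambda,T)\simeq\Map(\cX_\lambda,T)$ naturally in the linear stack $T$.
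\end{proposition}

\begin{proof}
The simplicial analytic space $(X,\sD^\bullet\Omega_\lambda)$ maps to the nerve of the formal groupoid defining $X_\lambda$. For $\lambda=1$ the map is given on functions by $f\mapsto f+df\,e_i$. For $\lambda=0$ it is given on one-forms by $\beta\mapsto\beta(e_i-e_{i-1})$. Maps from an analytic space $Y$ to the analytification of $T$ are sections of $T(\cO_Y)$. We obtain natural maps
\[
\Map(X_\lambda,T)\to\Tot\Gamma(X,T(\sD^\bullet\Omega_\lambda))\to\Tot\Gamma(X,T(\sD^\bullet\cA_\lambda))\leftarrow\Map(\cX_\lambda,T).
\]
The last is an equivalence by Lemma \ref{lem:gelfand}. The sheaves of rings have strictly henselian stalks, so we may check the first two by Postnikov induction.

For $T=BL$, the first two terms classify holomorphic torsors with an integrable $\lambda$-connection. The third classifies smooth torsors with a flat $\cA_\lambda$-connection. These are the same by the Koszul--Malgrange integrability theorem.

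For twisted coefficients $N$, the first map is the comparison between the \v Cech--Alexander complex of the formal groupoid and the complex \eqref{eq:complex}. Its cone is the same for $N$ as for the vector bundle $\mathfrak n$, and vanishes by the formal Poincar\'e lemma \cite[\S8]{S2}. For the second map, note that $\exp\colon\mathfrak n\to N$ has the same locally constant kernel and cokernel on holomorphic and on smooth sections. So we are again reduced to $\mathfrak n$, where the assertion is the Dolbeault lemma.
\end{proof}

\subsection{The classical correspondence}

\subsubsection{}
We use two analytic results.
\begin{enumerate}
\item[(H1)] The connection of a semisimple flat bundle $E$ splits as $D=D'+D''$. The operators $D'$ and $D''$ anticommute, have square zero, and satisfy the Leibniz rule for $\partial$ and $\bar\partial$ respectively. The splitting is compatible with flat maps, duals and tensor products. Sections killed by $D'$ are flat. On $E$-valued forms, the inclusions of $(\ker D',D'')$ into the complexes with differentials $D$ and $D''$ are quasi-isomorphisms \cite{Co}, \cite[\S\S1--2]{S1}.
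\item[(H2)] A Higgs bundle is semiharmonic if and only if it is an iterated extension of Higgs bundles $(E,D'')$ as in (H1) \cite[Theorem 2]{S1}, \cite[Theorem 1.1]{NZ}.
\end{enumerate}

We recall how the correspondence is derived from these in \cite[\S3]{S1}, since we need it on the level of forms. Let $\cM$ be the following tensor category. An object is a pair $(E,\eta)$, where $E$ is a semisimple flat bundle and $\eta$ is an $\End E$-valued one-form. We require that $\eta$ be strictly triangular for some filtration by flat subbundles, that $D'\eta=0$, and that $D''\eta+\eta\wedge\eta=0$. Morphisms are flat maps that commute with the forms $\eta$.

Let $\sA_1(E)$ and $\sA_0(E)$ be the complexes of $E$-valued forms with differentials $D+\eta$ and $D''+\eta$. They have the common subcomplex $\sZ(E)=\ker D'$. The filtration splits as a filtration of flat bundles, so (H1) shows that the inclusions
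\begin{equation}\label{eq:formality}
\sA_1(E)\longleftarrow\sZ(E)\longrightarrow\sA_0(E)
\end{equation}
are quasi-isomorphisms. They are functorial and compatible with wedge products.

Apply \eqref{eq:formality} to internal Homs. On $H^0$ it shows that the functors sending $(E,\eta)$ to $(E,D+\eta)$ and to $(E,D''+\eta)$ are fully faithful. On $H^1$ it shows that their images are closed under extensions. Hence they are tensor equivalences from $\cM$ onto flat bundles and, by (H2), onto semiharmonic Higgs bundles. They do not change the underlying smooth bundles or maps. In particular, semiharmonic Higgs bundles are closed under tensor operations, kernels, cokernels and extensions.

Fix a base point of $X$. Then $\cM$ is the category of representations of the pro-algebraic completion $\varpi$ of $\pi_1(X)$. Write $B\varpi$ for the pro-stack formed by the classifying stacks of the algebraic quotients of $\varpi$. Torsors are exact tensor functors, so we obtain maps $\cX_\lambda\to B\varpi$, and these induce Simpson's equivalences
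\begin{equation}\label{eq:simpson}
\Map(\cX_1,BG)\simeq\Map(B\varpi,BG)\simeq\Map(\cX_0,BG)^\sh .
\end{equation}

\begin{lemma}\label{lem:criterion}
A Higgs $G$-torsor $P$ is semiharmonic if and only if $\ad P$ is semiharmonic and, for every character of $G^0$, the associated line bundle on $P/G^0$ has vanishing rational first Chern class.
\end{lemma}

\begin{proof}
Pullback to a finite \'etale cover preserves semiharmonicity by (H2), and reflects it by the definition. Every character of $G^0$ is a direct summand of the restriction of a representation of $G$. This proves necessity, and lets us assume that $G$ is connected for the converse.

Let $E'\subset\ad P$ be the subbundle, of rank $r$, given by the unipotent radical. The Higgs line bundle $\det E'$ comes from a character, so it is semiharmonic. The kernel of $\ad P\otimes\det E'\to\Lambda^{r+1}\ad P$ is $E'\otimes\det E'$. Hence $E'$ and $\ad P/E'$ are semiharmonic.

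By closure under extensions, it suffices to treat the bundle $E$ attached to an irreducible representation $V$, of dimension $n$. This factors through the reductive quotient $R$ of $G$. The centre of $R$ acts trivially on $V^{\otimes n}\otimes(\det V)^{-1}$, so this representation lies in the tensor category generated by $\operatorname{Lie}R$. It follows that $E^{\otimes n}$ is semiharmonic. Then $E$ is semistable. Also $\mathrm{ch}(E)^n=n^n$, and so $\mathrm{ch}(E)=n$.
\end{proof}

\subsubsection{}
The next statement is a variant of the comparison of models in \cite{KPT}. What matters for us is that it takes place under $X^\sm$.

\begin{proposition}\label{prop:Y}
There is a commutative square of stacks over $B\varpi$
\[
\begin{CD}
X^\sm@>>>\cX_1\\
@VVV@VVV\\
\cX_0@>>>\cY
\end{CD}
\]
in which both maps $\cX_\lambda\to\cY$ induce isomorphisms on cohomology with coefficients in every finite-dimensional representation of $\varpi$.
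\end{proposition}

\begin{proof}
The left regular representation $\mathcal R=\cO(\varpi)$ is a commutative algebra among the ind-objects of $\cM$. The group $\varpi$ acts on it by right translation. So \eqref{eq:formality} gives $\varpi$-equivariant quasi-isomorphisms of algebras $\sZ(\mathcal R)\to\sA_\lambda(\mathcal R)$. Put $\cY=[\Sp\sZ(\mathcal R)/\varpi]$.

The degree zero part $\sA^0(\mathcal R)$ of $\sA_\lambda(\mathcal R)$ does not depend on $\lambda$. Its spectrum is a $\varpi$-torsor over $X^\sm$. This torsor is Zariski locally trivial, because all local systems are trivialized, compatibly with tensor products, over a ball. By \eqref{eq:denorm}, $\Spec\sD^m\sA_\lambda(\mathcal R)$ is its pullback to $\Spec\sD^m\sA_\lambda$. Therefore
\[
[\Sp\sA_\lambda(\mathcal R)/\varpi]=\cX_\lambda,\qquad[\Spec\sA^0(\mathcal R)/\varpi]=X^\sm .
\]
The square comes from the equality of the two composites $\sZ(\mathcal R)\to\sA_\lambda(\mathcal R)\to\sA^0(\mathcal R)$.

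Finally, the cohomology of $[\Sp C/\varpi]$ with coefficients in $V$ is computed by the first quadrant double complex $C^i\otimes\cO(\varpi)^{\otimes j}\otimes V$. It is thus invariant under equivariant quasi-isomorphisms of $C$.
\end{proof}

\subsection{The algebraic setting}\label{sec:algebraic}

Let $X$ be projective. Lemma \ref{lem:gelfand} applies to schemes of finite type. It turns the inclusion of algebraic forms into smooth forms into a morphism from $\cX_\lambda$ to the algebraic stack $X_\lambda$. By GAGA, this morphism induces an equivalence of tensor categories of vector bundles, and isomorphisms on their cohomology. Consequently it induces an equivalence on $G$-torsors for every linear algebraic group $G$, reductive or not.

To treat both settings together, we put
\[
(Z_\lambda,Z)=(\cX_\lambda,\Sp\sA^{0,\bullet})\quad\text{(analytic)},\qquad(Z_\lambda,Z)=(X_\lambda,X)\quad\text{(algebraic)},
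\]
where $\sA^{0,\bullet}$ is the Dolbeault algebra. In either case $\Map(X_\lambda,T)=\Map(Z_\lambda,T)$, and the following hold.
\begin{enumerate}
\item[(Z1)] There are maps $\cX_\lambda\to Z_\lambda\to B\varpi$, and \eqref{eq:simpson} holds for $Z_\lambda$. The first map induces isomorphisms on cohomology with coefficients in representations of $\varpi$.
\item[(Z2)] The maps from $X^\sm$ to $Z$ and to $Z_\lambda$ induce equivalences on finite \'etale covers. They induce isomorphisms on cohomology with coefficients in torsion local systems with finite monodromy.
\item[(Z3)] There are maps $Z\to Z_\lambda$ and a retraction $Z_0\to Z$, all under $X^\sm$.
\end{enumerate}
In the analytic setting, (Z2) is the invariance of the \'etale site under nilpotent extensions. In the algebraic setting one also uses Lemma \ref{lem:gelfand} and the comparison theorems \cite[III.3]{Mi}. In (Z3), the analytic maps come from the projections $\sA_\lambda\to\sA^{0,\bullet}$ and the inclusion $\sA^{0,\bullet}\to\sA_0$.

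Let $v$ be the composite $Z_0\to Z\to Z_1$. Pullback along $v$ forgets the flat structure and supplies zero Higgs data.

\section{The twisted correspondence}\label{sec:twisted}

\subsection{Two examples}\label{sec:examples}

Both examples are in the analytic setting.

\subsubsection{Distinct flat gerbes must share a partner.}
Let $X$ be a curve of positive genus. Then $H^2(X_\dR,\GG_m)=\CC^\times$. Every $n$th root of unity is a commutator in $GL_n$, so it is the obstruction class of a flat $PGL_n$-torsor. On the other hand, $H^2(X_\Dol,\GG_m)=H^1(X,\Omega^1)\cong\CC$ is torsion-free, so every Higgs $PGL_n$-torsor has trivial obstruction class. A correspondence of gerbes that is compatible with \eqref{eq:simpson} for $PGL_n$ must therefore send all these flat gerbes to the trivial Higgs gerbe.

This is why our stability condition involves $\theta$, and why our converse is a disjoint union. It is also the point at which we depart from \cite[\S5.2]{GR}. The last step there identifies two sets of $\mu_n$-liftings which, for the trivial gerbes in this example, have $1$ and $n$ elements respectively. Our proofs do not use the main theorem of \cite{GR}.

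\subsubsection{Admissibility cannot be dropped.}\label{sec:tate}
Let $g=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $w$ be an eigenvector for the eigenvalue $q=(3-\sqrt5)/2$. Take the elliptic curve $X=\CC^\times/q^\ZZ$, and the local system $\Lambda$ with stalk $\ZZ^2$ on which $q$ acts by $g$. Consider the trivial flat gerbe with band $\Lambda\otimes\GG_m$.

The endomorphism $g-1$ is invertible over $\ZZ$. It acts as zero on the cohomology of the abelian group $\pi_1(X)$ with coefficients in $\Lambda\otimes\CC^\times$. Hence $H^*(X,\Lambda\otimes\CC^\times)=0$. So there is exactly one twisted flat torsor, and it has no nontrivial automorphism.

A Higgs gerbe with the same underlying smooth gerbe has the same lattice $\Lambda$. Each of its global objects has automorphism group $H^0(X,\Lambda\otimes\cO^\times)$, which contains the nontrivial element $z\mapsto\exp(zw)$. No fully faithful functor from twisted flat torsors to twisted Higgs torsors can exist.

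\subsection{The twisted first Chern class}

\subsubsection{}
Let $\Pi$ be the profinite completion of $\pi_1(X)$. Let $\cD$ be the derived $\infty$-category of $\QQ$-vector spaces with a discrete action of $\Pi$. The underlying abelian category is semisimple, so
\begin{equation}\label{eq:semisimple}
\pi_j\Map_\cD(\sK,\sK')=\prod_i\Hom_\Pi(H^i\sK,H^{i-j}\sK').
\end{equation}
A stack $Y$ over $B\Pi$ has a Galois cover $Y_\Delta$ for each finite quotient $\Delta$ of $\Pi$. Put
\[
\sK(Y)=\colim_\Delta R\Gamma(Y_\Delta,\LL)\in\cD,
\]
and extend this functor to pro-stacks by taking colimits. If $M$ is a diagonalizable group on which $\Pi$ acts through a finite quotient, Galois descent gives
\begin{equation}\label{eq:KM}
R\Gamma(Y,M\otimes\QQ)=R\Hom_\cD(M^\vee,\sK(Y)).
\end{equation}

Write $\sK_\varpi$, $\sK_\lambda$ and $\sK_\sm$ for the values of $\sK$ on $B\varpi$, $Z_\lambda$ and $X^\sm$. Let $\sJ_\lambda$ be the fibre of $\sK_\lambda\to\sK_\sm$. Let $H^2(\widetilde X,\CC)$ denote the colimit of the groups $H^2(X_\Delta,\CC)$. By \eqref{eq:complex}, the fibre of $\sK(\cX_1)\to\sK_\sm$ is the complex of smooth forms of positive degree on the covers $X_\Delta$. Restriction to $\cX_1$ thus gives a map
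\begin{equation}\label{eq:curv}
H^2\sJ_1\longrightarrow H^2(\widetilde X,\CC).
\end{equation}
A flat $\GG_m$-gerbe $\alpha$ together with a smooth trivialization defines a class in $H^2\sJ_1$. Such a trivialization is a smooth $\alpha$-twisted line bundle, and \eqref{eq:curv} gives the class of its curvature. We normalize the map so that this class is $\mathrm{ch}_1^\alpha$.

\subsubsection{}
A \emph{marked} linear stack is a pair $\bT=(T,\rho)$ with $\rho\colon B\varpi\to T_{\le1}$. We identify it with the pro-stack $T\times_{T_{\le1}}B\varpi$ over $B\varpi$.

\begin{lemma}\label{lem:K}
The functor $\sK$ takes the marked squares \eqref{eq:postnikov} to pushout squares. The complex $\sK_\varpi$ lies in degrees $0$ and $1$. The map $\sK_\varpi\to\sK(\bT)$ is an isomorphism on $H^0$ and $H^1$, and naturally $H^n\sK(\bT)=(\pi_nT)^\vee$ for $n\geq2$.
\end{lemma}

\begin{proof}
We have $\sK(\bT)=\colim_GR\Gamma(T\times_{T_{\le1}}BG^0,\LL)$, where $G$ runs over the sufficiently large algebraic quotients of $\varpi$. These stacks are linear, with connected fundamental group. Lemma \ref{lem:L}(a) gives the assertion on $\sK_\varpi$. By Lemma \ref{lem:L}(b), both vertical arrows of \eqref{eq:postnikov} induce maps on $\sK$ with cofibre $N^\vee[-n]$, and the map between these cofibres is an equivalence. So we get a pushout. The rest follows by induction along the tower, since $\sK(\bT_{\le n-1})$ lies in degrees less than $n$.
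\end{proof}

Let $p\colon T'\to T$ be a morphism of linear stacks whose fibre is connected and torusless. The fibre $BH$ is allowed for every $H$. Let $A$ be the cokernel of $\pi_2T'\to\pi_2T$; it is a central subgroup of the fundamental group of the fibre. Mark $T'$, and give $T$ the induced marking. By the homotopy sequence, $(\pi_nT)^\vee\to(\pi_nT')^\vee$ is bijective for $n\geq3$, and is surjective with kernel $A^\vee$ for $n=2$. So Lemma \ref{lem:K} gives
\begin{equation}\label{eq:cofibre}
\operatorname{cofib}\big(\sK(\bT)\to\sK(\bT')\big)=A^\vee[-1].
\end{equation}

\begin{definition}\label{def:c1}
Let $\theta\colon Z_1\to\bT$ be a map over $B\varpi$, and let $s\colon X^\sm\to\bT'$ be a lift of its underlying smooth object. They give a map from the cofibre \eqref{eq:cofibre} to the cofibre $\sJ_1[1]$ of $\sK_1\to\sK_\sm$. Composing with \eqref{eq:curv} defines the \emph{twisted first Chern class}
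\[
c_1^\theta(s)\in\Hom_\Pi\big(A^\vee,H^2(\widetilde X,\CC)\big).
\]
\end{definition}

This group is the second cohomology of $X$ with coefficients in the local system given by the Lie algebra of the maximal torus of $A$. The class is natural in $p$.

\subsection{Statement of the main theorems}

\begin{theorem}\label{thm:Phi}
There is a natural transformation of functors on linear stacks
\[
\Phi_T\colon\Map(X_\dR,T)\longrightarrow\Map(X_\Dol,T)^\sh,
\]
compatible with the maps to $\Map(X^\sm,T)$, with the following properties.
\begin{enumerate}
\item[(a)] For $T=BG$ it is Simpson's correspondence.
\item[(b)] It is an equivalence if and only if $T$ is torusless.
\item[(c)] For $T=B^2\GG_m$ we have $\Phi\theta\simeq v^*\theta$, compatibly with the underlying smooth gerbes.
\item[(d)] If $T$ is $2$-truncated, each nonempty fibre of $\Phi_T$ is discrete, and is a torsor under $\Hom_\Pi((\pi_2T)^\vee,F^1H^2(\widetilde X,\CC))$.
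\end{enumerate}
\end{theorem}

The failure of an equivalence for $B^2\GG_m$, and the equivalence for $B^2A$ with $A$ containing no torus, are in \cite[\S3.3]{GR}.

A semiharmonic twisted torsor $s$ on $\Phi\theta$ marks $T'$ by \eqref{eq:simpson}. By (a), $\theta$ is then a map over $B\varpi$ for the induced marking of $T$. Since $\theta$ and $\Phi\theta$ have the same underlying smooth object, $c_1^\theta(s)$ is defined.

\begin{theorem}\label{thm:main}
Let $p\colon T'\to T$ be a morphism of linear stacks with connected torusless fibre. For every $\theta\in\Map(X_\dR,T)$, the transformation $\Phi$ induces an equivalence
\[
\Tors_p(\theta)\simeq\big\{s\in\Tors_p(\Phi\theta)^\sh:c_1^\theta(s)=0\big\}.
\]
Conversely, if $p$ is as in \eqref{eq:crossed}, then for every $\xi\in\Map(X_\Dol,T)$,
\[
\Tors_p(\xi)^\sh\simeq\coprod_{(\theta,\,\Phi\theta\simeq\xi)}\Tors_p(\theta).
\]
\end{theorem}

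The hypothesis that the fibre be torusless is needed, as Theorem \ref{thm:Phi}(b) shows when the base of $p$ is a point.

\section{The proof}\label{sec:proof}

\subsection{A fracture square}

Let $\bT$ be a marked linear stack. For a stack $Y$ over $B\varpi$, let $\Lift(Y,\bT)$ be the space of maps $Y\to\bT$ over $B\varpi$. For a complex $\sK$ under $\sK_\varpi$, let $Q(\bT,\sK)$ be the space of maps $\sK(\bT)\to\sK$ under $\sK_\varpi$. Pullback of cohomology gives a natural map $\Lift(Y,\bT)\to Q(\bT,\sK(Y))$.

\begin{proposition}\label{prop:fracture}
For $\lambda=0,1$, the following square is cartesian:
\[
\begin{CD}
\Lift(Z_\lambda,\bT)@>>>\Lift(Z_\lambda,\bT^u)\times Q(\bT,\sK_\lambda)\\
@VVV@VVV\\
\Lift(X^\sm,\bT)@>>>\Lift(X^\sm,\bT^u)\times Q(\bT,\sK_\sm).
\end{CD}
\]
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:u} and \ref{lem:K}, each corner, as a functor of $\bT$, takes \eqref{eq:postnikov} to a cartesian square. For $T=BL$ each corner is a point. By induction it therefore suffices to treat $T=B^mN/\!\!/L$, with $m\geq2$ and $N=V\times M$.

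In that case $T^u=B^mV/\!\!/L$. By Lemma \ref{lem:K}, the tautological class gives $\sK(\bT)=\sK_\varpi\oplus M^\vee[-m]$. In view of \eqref{eq:KM}, the two rows are the maps of spaces underlying
\[
R\Gamma(Y,N)[m]\longrightarrow R\Gamma(Y,V)[m]\oplus R\Gamma(Y,M\otimes\QQ)[m]
\]
for $Y=Z_\lambda$ and $Y=X^\sm$. The map of \'etale sheaves $M\to M\otimes\QQ$ is surjective, and its kernel is the torsion subgroup $M_{\mathrm{tors}}$. So the fibre of the displayed map is $R\Gamma(Y,M_{\mathrm{tors}})[m]$. By (Z2), restriction from $Z_\lambda$ to $X^\sm$ is an equivalence on these fibres. The square of complexes is thus cartesian, and so is the square of spaces.
\end{proof}

\subsection{Construction of the correspondence}

\subsubsection{}
Proposition \ref{prop:Y}, (Z1) and Postnikov induction give equivalences
\begin{equation}\label{eq:vector}
\Lift(Z_1,\bT^u)\simeq\Lift(\cY,\bT^u)\simeq\Lift(Z_0,\bT^u).
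\end{equation}
They are natural in $\bT$ and compatible with restriction to $X^\sm$. It remains to compare $\sK_1$ with $\sK_0$.

\begin{lemma}\label{lem:low}
The map $\sK_\varpi\to\sK_1$ is an isomorphism on $H^0$ and $H^1$. The map $\sK_\varpi\to\sK_0$ is an isomorphism on $H^0$, and identifies $H^1\sK_\varpi$ with the kernel of $H^1\sK_0\to H^1\sK_\sm$.
\end{lemma}

\begin{proof}
The covers $X_\Delta$ are compact and connected, so all three groups $H^0$ are $\CC^\times\otimes\QQ$. Every irreducible discrete rational representation of $\Pi$ is $S^\vee$ for a torus $S$ with an action of some $\Delta$. By \eqref{eq:KM}, it suffices to compare the groups $H^1(-,S)\otimes\QQ$.

Now $H^1(-,S)$ classifies lifts of the $\Delta$-cover to an $(S\rtimes\Delta)$-torsor. On the Dolbeault side, the adjoint bundle of such a torsor has finite monodromy and zero Higgs field. By Lemma \ref{lem:criterion}, the torsor is semiharmonic exactly when its class in $H^1(X^\sm,S)=H^2(X,\pi_1(S(\CC)))$ is torsion. The lemma now follows from \eqref{eq:simpson} for $S\rtimes\Delta$ and for $\Delta$.
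\end{proof}

Thus $\sK_\varpi=\tau_{\le1}\sK_1$. By \eqref{eq:semisimple}, the projection of $\sK_1$ onto $\sK_1'=\tau_{\geq2}\sK_1$ has a section, which is unique up to homotopy. Fix one, so that $\sK_1=\sK_\varpi\oplus\sK_1'$. Define
\[
\phi\colon\sK_1\longrightarrow\sK_0
\]
to be the structure map $\sK_\varpi\to\sK_0$ on the first summand, and $v^*$ on the second. Both are maps over $\sK_\sm$, by Proposition \ref{prop:Y} and (Z3). Hence $\phi$ is a map under $\sK_\varpi$ and over $\sK_\sm$.

\subsubsection{}
Insert \eqref{eq:vector} and $\phi$ into Proposition \ref{prop:fracture}. We obtain a map $\Phi$ over $\Lift(X^\sm,\bT)$, and a cartesian square, natural in $\bT$,
\begin{equation}\label{eq:key}
\begin{CD}
\Lift(Z_1,\bT)@>\Phi>>\Lift(Z_0,\bT)\\
@VVV@VVV\\
Q(\bT,\sK_1)@>\phi>>Q(\bT,\sK_0).
\end{CD}
\end{equation}
A functor from marked linear stacks to spaces is the same as a functor on linear stacks with a map to $T\mapsto\Map(B\varpi,T_{\le1})$; one passes from the second to the first by taking fibres. By \eqref{eq:simpson}, the two functors in the top row correspond in this way to $\Map(Z_1,T)$ and $\Map(Z_0,T)^\sh$. This defines the natural transformation $\Phi_T$, and part (a) of Theorem \ref{thm:Phi} holds by construction.

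For (c), let $T=B^2\GG_m$. Then $T^u$ is a point, and $Q(\bT,\sK)=\Map_\cD(\QQ[-2],\sK)$. Since $H^2\sK_\varpi=0$, the image of $\theta$ in $Q(\bT,\sK_1)$ is homotopic to a map into $\sK_1'$. On that summand, $\phi$ and $v^*$ agree as maps over $\sK_\sm$. Proposition \ref{prop:fracture} then gives $\Phi\theta\simeq v^*\theta$ over the same smooth gerbe.

\subsection{The fibres of the correspondence}

Let $\sC$ be the cofibre of $\phi$. It is also the cofibre of the induced map $\sJ_1\to\sJ_0$.

\begin{lemma}\label{lem:C}
We have $H^i\sC=0$ for $i\leq0$. The composite $H^1\sC\to H^2\sJ_1\to H^2(\widetilde X,\CC)$ is injective, with image $F^1H^2(\widetilde X,\CC)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:low}, $\phi$ is bijective on $H^0$ and injective on $H^1$. This proves the first assertion. Consider the exact sequence
\[
H^1\sJ_0\to H^1\sC\to H^2\sJ_1\overset{\phi}{\to}H^2\sJ_0 .
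\]
The first arrow factors through the kernel of $H^1\sK_0\to H^1\sK_\sm$. That kernel is $\phi(H^1\sK_1)$, so the arrow is zero. Thus $H^1\sC$ is the kernel of the last arrow.

The maps $\phi$ and $v^*$ both lie over $\sK_\sm$, so their difference is a map $\sK_1\to\sJ_0$. It factors through $\sK_\varpi$, and $H^2\sK_\varpi=0$. Hence $\phi$ and $v^*$ induce the same map $H^2\sJ_1\to H^2\sJ_0$.

Let $\sJ$ be the fibre of $\sK(Z)\to\sK_\sm$. Then $v^*$ factors as $\sJ_1\to\sJ\to\sJ_0$, and the second map has a retraction by (Z3). So the kernel we want is that of $H^2\sJ_1\to H^2\sJ$. By \eqref{eq:complex}, the fibre of $\sJ_1\to\sJ$ is the colimit of the complexes $R\Gamma(X_\Delta,\Omega^{\geq1})$. The kernel is therefore the image of $\colim_\Delta\mathbb H^2(X_\Delta,\Omega^{\geq1})$. By Hodge theory, this group maps isomorphically onto $F^1H^2(\widetilde X,\CC)$.
\end{proof}

We will use a standard property of stable $\infty$-categories. Given a commutative square from an arrow $a\to b$ to an arrow $a'\to b'$, the space of diagonal fillers $b\to a'$ is the space of nullhomotopies of the induced map between the cofibres of the two arrows.

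\begin{proof}[End of the proof of Theorem \ref{thm:Phi}]
Let $\sW$ be the cofibre of $\sK_\varpi\to\sK(\bT)$. By Lemma \ref{lem:K} and semisimplicity, $\sW\simeq\bigoplus_{n\geq2}(\pi_nT)^\vee[-n]$. By \eqref{eq:key}, each fibre of $\Phi_T$ is the space of nullhomotopies of a map $\sW\to\sC$. If $T$ is torusless, then $\sW=0$ and $\Phi_T$ is an equivalence.

In general, a nonempty fibre is a torsor under $\Map_\cD(\sW,\sC[-1])$. Together with \eqref{eq:semisimple} and Lemma \ref{lem:C}, this proves (d). Suppose finally that $\pi_nT$ contains a nontrivial torus for some $n\geq2$. The fibre over the constant map is nonempty by naturality, and its marking is trivial. Its $\pi_{n-2}$ contains $\Hom((\pi_nT)^\vee,F^1H^2(X,\CC))$. This group is nonzero, since $[\omega]\in F^1H^2(X,\CC)$. This completes (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the map
\[
\Psi\colon\Map(Z_1,T')\longrightarrow\Map(Z_1,T)\times_{\Map(Z_0,T)^\sh}\Map(Z_0,T')^\sh .
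\]
Its fibre over $\theta\in\Map(Z_1,T)$ is the functor $\Tors_p(\theta)\to\Tors_p(\Phi\theta)^\sh$. Both sides of $\Psi$ lie over the space of markings of $T'$. Over a fixed marking, the squares \eqref{eq:key} for $\bT'$ and $\bT$ exhibit $\Psi$ as a base change of
\[
Q(\bT',\sK_1)\longrightarrow Q(\bT,\sK_1)\times_{Q(\bT,\sK_0)}Q(\bT',\sK_0).
\]
So the fibre of $\Psi$ over a pair $(\theta,s)$ is the space of diagonal fillers of
\[
\begin{CD}
\sK(\bT)@>\theta^*>>\sK_1\\
@VVV@VV\phi V\\
\sK(\bT')@>s^*>>\sK_0 .
\end{CD}
\]
By \eqref{eq:cofibre}, this is the space of nullhomotopies of a map $o\colon A^\vee[-1]\to\sC$. By Lemma \ref{lem:C}, $\Map_\cD(A^\vee[-1],\sC)$ is the discrete set $\Hom_\Pi(A^\vee,H^1\sC)$. The fibre is therefore contractible if $o=0$, and empty otherwise.

Composing the square with $\sK_0\to\sK_\sm$ gives the square used in Definition \ref{def:c1}. So $c_1^\theta(s)$ is the image of $o$ under the injection of Lemma \ref{lem:C}, and $o=0$ exactly when $c_1^\theta(s)=0$. This proves the first equivalence.

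For the converse, $T'=BG$, so $\Phi_{T'}$ is an equivalence. By naturality, $\Tors_p(\xi)^\sh$ is the fibre over $\xi$ of the composite
\[
\Map(X_\dR,T')\to\Map(X_\dR,T)\to\Map(X_\Dol,T).
\]
The fibre of the second map is discrete by Theorem \ref{thm:Phi}(d), and the fibres of the first are the groupoids $\Tors_p(\theta)$.
\end{proof}

\subsection{Back to cocycles}

\begin{proof}[Proof of Theorem \ref{thm:central}]
Take $\Phi=\Phi_{B^2A}$, which does not depend on $H$. Apply Theorems \ref{thm:Phi} and \ref{thm:main} to $B(H/A)\to B^2A$, which is \eqref{eq:crossed} for the crossed module $H\to H/A$. It remains to rewrite the condition $c_1^\theta(s)=0$.

A character $\chi$ of $H$ maps this morphism to $*\to B^2\GG_m$. By naturality and the description of \eqref{eq:curv},
\[
c_1^\theta(s)(\chi|_A)=\mathrm{ch}_1^{\chi(\theta)}(\chi(s)).
\]
So it is enough to see that the restrictions $\chi|_A$ span $A^\vee$. Decompose a faithful representation of $H$ into weight spaces for the maximal torus $S$ of $A$. They are $H$-stable, because $S$ is central. Their determinants are characters of $H$ that restrict to positive multiples of the weights, and the weights span $S^\vee=A^\vee$.
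\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GLn}]
Apply Theorem \ref{thm:central} to $\GG_m\subset GL_n$, and use Theorem \ref{thm:Phi}(c) to identify the Higgs gerbe. By Lemma \ref{lem:criterion}, the $PGL_n$-torsor of $E$ is semiharmonic exactly when $\End E$ is. Finally, $\mathrm{ch}_1(\End E)=0$ and $\mathrm{ch}_2(\End E)=2n\,\mathrm{ch}_2^\alpha(E)-\mathrm{ch}_1^\alpha(E)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonabelian}]
By Lemma \ref{lem:admissible}, the flat gerbe is the pullback of \eqref{eq:crossed} along some $\theta$. Take the pullback along $\Phi\theta$ as the Higgs gerbe, and apply Theorem \ref{thm:main}. The last assertion is the example of \S\ref{sec:tate}.
\end{proof}

\end{document}
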